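\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fact}{Fact}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\def\O{\mathcal O}\def\H{\mathcal H}\def\X{\mathbf X}\def\I{\mathbf I}
\def\Fq{\mathbb F_q}\def\u{\mathfrak u}
\def\lp{\langle}\def\rp{\rangle}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\GL}{GL}

\title{Free and non-flat universal modules in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 22E50}

\begin{document}

\begin{abstract}
Let $F$ be a nonarchimedean local field of residue characteristic $p$, and $G$ a split reductive group over $F$ with connected center and simply connected derived subgroup. We ask for which weights $V$ of a hyperspecial subgroup the compact induction of $V$ is free over its spherical Hecke algebra. For $F/\mathbb Q_p$ unramified and $V$ $p$-regular, it is free if $V$ lies in the lowest alcove, and it is not even flat otherwise. Over every other field, flatness also fails as soon as one $p$-adic digit of the highest weight has two nonzero coordinates on one component of the Dynkin diagram. For $\GL_3$ we determine the free $p$-regular weights over all local fields.

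The proof of freeness extends to cohomology the triangularity by which Ollivier inverts the Satake isomorphism on pro-$p$ Iwahori invariants. The obstruction to flatness is a space of functions on the integral flag variety that agree with $V$ along every panel.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Framework}
We fix a nonarchimedean local field $F$, with integers $\O$, uniformizer $\varpi$ and residue field $\Fq$, $q=p^f$. Representations are smooth and have coefficients in $k=\overline{\mathbb F}_q$. A bar on an element denotes reduction modulo $\varpi$. We call $F$ \emph{unramified} if it is an unramified extension of $\mathbb Q_p$, and \emph{ramified} otherwise. In particular, fields of characteristic $p$ count as ramified.

Let $\mathbf G$ be a split connected reductive group over $\mathbb Z$, not a torus, with connected center and simply connected derived subgroup, for example $\GL_n$ or $\mathrm{GSp}_{2n}$. Choose opposite Borel subgroups $\mathbf B=\mathbf T\mathbf U$ and $\bar{\mathbf B}=\mathbf T\bar{\mathbf U}$, and write $G,B,T,U,\dots$ for the groups of $F$-points. Put $K=\mathbf G(\O)$ and $U_0=\mathbf U(\O)$. Let $K_n\subset K$ be the congruence subgroups, $I$ the Iwahori subgroup containing $U_0$, and $\tilde I$ its pro-$p$ radical.

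We write $\Phi\supset\Phi^+\supset\Pi$ for the roots, positive roots and simple roots, $W$ for the Weyl group, $\rho$ for the half sum of $\Phi^+$, and $x_\beta$ for the root homomorphisms. Our hypotheses provide fundamental weights $\eta_\alpha\in X^*(\mathbf T)$ and coweights $\omega_\alpha\in X_*=X_*(\mathbf T)$, for $\alpha\in\Pi$. The monoid of dominant coweights is $X^+=X_0\oplus\bigoplus_\alpha\mathbb N\omega_\alpha$, with $X_0$ the group of central ones. For $\nu\in X_*$ we put $t_\nu=\nu(\varpi)$ and denote by $e^\nu$ the corresponding element of $k[X_*]$.

A \emph{weight} is an irreducible representation of $K$. It has the form
\[
V=L(\lambda)=\bigotimes_{j=0}^{f-1}L(\lambda_j)^{(j)},\qquad \lambda=\sum_j p^j\lambda_j,\qquad 0\le\lp\lambda_j,\check\alpha\rp\le p-1\quad(\alpha\in\Pi),
\]
where $(j)$ is the $j$-th Frobenius twist. We say that $V$ is
\begin{itemize}
\item \emph{$p$-regular} if $p\nmid\lp\lambda_j+\rho,\check\beta\rp$ for all $j$ and all $\beta\in\Phi^+$;
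\item \emph{small} if $\lp\lambda_j+\rho,\check\beta\rp\le p$ for all $j$ and all $\beta\in\Phi^+$;
\item \emph{axial} if, for each $j$, each connected component of the Dynkin diagram contains at most one $\alpha$ with $\lp\lambda_j,\check\alpha\rp\neq0$.
\end{itemize}
The \emph{universal module} of $V$ is $\X_V=\ind_K^GV$. Its endomorphism algebra $\H$ is isomorphic to $k[X^+]$ by \cite{He1}, so it is a polynomial ring over $k[X_0]$.

\subsection{Results}
\subsubsection{} Our subject is the $\H$-module structure of $\X_V$.

\begin{theorem}\label{main}
Let $V$ be a $p$-regular weight.
\begin{itemize}
\item[i.] Let $F$ be unramified. Then $\X_V$ is free over $\H$ if and only if it is flat, if and only if $V$ is small.
\item[ii.] Let $F$ be ramified. If $\X_V$ is flat over $\H$, then $V$ is small and axial. For $\mathbf G=\GL_3$, these two conditions imply conversely that $\X_V$ is free.
\end{itemize}
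\end{theorem}

Thus, for a $p$-regular weight that is not axial, $\X_V$ is free exactly when $F$ is unramified and $V$ is small. For instance, the adjoint weight of $\GL_3$, with $p\ge5$, is free over every unramified field and is non-flat over every other field. For $\GL_n$ with $n\geq3$ and $f$ fixed, the proportion of free weights tends, as $p\to\infty$, to $(n-1)!^{-f}$ over unramified fields and to $0$ over ramified ones.

The individual steps do not need $p$-regularity. All small weights are free over unramified fields (Theorem \ref{unram}). For all $F$ and $p$, flatness forces the Weyl modules of the $\lambda_j$ to be irreducible (Proposition \ref{weyl}), and over ramified fields it forces $V$ to be axial (Proposition \ref{jets}). We do not settle the remaining weights on the walls of alcoves, nor the converse in ii beyond $\GL_3$.

The method starts from \cite{Ol}. There $\H$ is computed on $\X_V^{\tilde I}$, which has a basis indexed by distinguished coset representatives, and the operators $e^\nu$ are unitriangular with respect to the length. In Section \ref{cells} we prove the same triangularity on all of $\X_V$. In Section \ref{free} we replace invariants by cohomology and obtain freeness. In Section \ref{obstr} we attach to $V$ a representation $\tilde V\supset V$ of $K$ whose elements lie in $\X_V$ away from a locus of codimension two in $\operatorname{Spec}\H$. Flatness then forces $\tilde V=V$, and we exhibit two kinds of elements of $\tilde V$ outside $V$.

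\subsubsection{} Barthel and Livn\'e proved freeness for all weights of $\GL_2(F)$ \cite{BL}; see \cite{Xu,Das} for other groups of rank one. Bella\"{\i}che and Otwinowska treated the trivial weight of $\mathrm{PGL}_3(F)$ \cite{BO}. The closest work is that of Gro\ss e-Kl\"onne \cite{GK}, who proved freeness for small weights when $F=\mathbb Q_p$. His introduction leaves two questions open. He expects his results to extend to all finite extensions of $\mathbb Q_p$, and he doubts that freeness holds for general weights, having seen his sufficient criterion fail in two cases. By Theorem \ref{main}, the extension holds for unramified fields and fails for ramified ones, and smallness is necessary among $p$-regular weights.

The reduction of freeness to the cohomology of $U_0$, and the use of Kostant's theorem, are due to him; Section \ref{free} is a variant of his argument. The space $\tilde V$ is an analogue over $\O$ of the dual of the universal module of Ronan and Smith \cite{RS}. The function used in \S\ref{secjets} is suggested by the local Weyl modules of current algebras \cite{CP}. Remark \ref{iwahori} records a disagreement with the preprint \cite{OS}.

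\section{Hecke operators and Iwahori orbits}\label{cells}

\subsection{Weights}
For a dominant weight $\mu$, let $\nabla(\mu)$ be the space of $g\in k[\mathbf G]$ with $g(bx)=\mu(b)g(x)$ for $b\in\bar{\mathbf B}$. The group acts by right translation, and the socle is $L(\mu)$. We view elements of $\nabla(\mu)$ as functions on $K$ through reduction modulo $\varpi$. Then $V$ is spanned by the products $\prod_j g_j^{p^j}$ with $g_j\in L(\lambda_j)$, and it lies in
\[
\Sigma=\Ind_{\bar{\mathbf B}(\O)}^K\chi,\qquad \chi=\lambda|_{\mathbf T(\Fq)}.
\]

For $\nu\in X^+$, let $M_\nu N_\nu$ be the standard parabolic subgroup defined by $\nu$. Let $\xi_\nu$ be the projection of $V$ onto the sum of the weight spaces $V_\mu$ with $\lp\lambda-\mu,\nu\rp=0$. Its image is $V^{N_\nu(\Fq)}\cong V_{\bar N_\nu(\Fq)}$, the weight of $M_\nu$ with highest weight $\lambda$ \cite[\S2.1]{He2}.

Put $\nabla_*=\bigotimes_j\nabla(\lambda_j)^{(j)}\supset V$. Give a tensor of vectors of weights $\mu_j$ the degree $\sum_j\hgt(\mu_j-\lambda_j)\le0$. Let $e_\beta^{[j]}$ be the root vector $e_\beta\in\u=\operatorname{Lie}\mathbf U_k$ acting on the $j$-th factor. For $\beta\in\Phi^+$ and $a\in\O$ we have, on $\nabla_*$,
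\begin{equation}\label{symbol}
x_\beta(a)-1=\sum_j\bar a^{p^j}e_\beta^{[j]}+(\text{terms of degree}>\hgt\beta).
\end{equation}
We will use that the distribution algebra $\operatorname{Dist}(\mathbf U)$ is generated by the divided powers $e_\alpha^{(n)}$, $\alpha\in\Pi$ \cite[II.1.12]{Jan}. The following lemma is classical (compare \cite{Wo}).

\begin{lemma}\label{wong}
The $U_0$-invariants of $\nabla_*$ form its highest weight line.
\end{lemma}

\begin{proof}
The space $\nabla(\lambda_j)^{\u}$ is $\mathbf B$-stable. Suppose it has a weight other than $\lambda_j$, and take a vector $v$ of maximal such weight. Since $v$ is not $\mathbf U$-invariant, some $e_\alpha^{(n)}v$ with $\alpha\in\Pi$, $n\geq 1$, is nonzero, and it has weight $\lambda_j$. Then $n\le\lp\lambda_j,\check\alpha\rp<p$, so $e_\alpha^{(n)}v=e_\alpha^nv/n!=0$, a contradiction. Hence $\nabla(\lambda_j)^{\u}$ is a line.

By \eqref{symbol}, the component of lowest degree of a $U_0$-invariant vector of $\nabla_*$ is killed by every $e_\beta^{[j]}$. It therefore has degree $0$.
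\end{proof}

\subsection{The Satake isomorphism and its inverse}
Write $[g,v]$ for $g\otimes v\in\X_V=k[G]\otimes_{k[K]}V$. The algebra $\H$ has a basis $(T_\nu)_{\nu\in X^+}$ given by
\[
T_\nu[g,v]=\sum_{\kappa\in K/(K\cap t_\nu Kt_\nu^{-1})}[g\kappa t_\nu,\xi_\nu(\kappa^{-1}v)].
\]
Let $\I=\Ind_{\bar B}^G\ind_{\mathbf T(\O)}^T\chi$. The algebra $k[X_*]$ acts on it through $e^\nu[t,1]=[tt_\nu,1]$. As a representation of $K$ and a $k[X_*]$-module, $\I=\Sigma\otimes k[X_*]$. We identify $\Sigma$ with $\Sigma\otimes1$. The inclusion $V\subset\Sigma$ gives a $G$-map $\iota_V:\X_V\to\I$.

For $\alpha\in\Pi$, let $M_\alpha N_\alpha$ be the standard parabolic subgroup whose Levi has roots $\pm\alpha$. The analogue of $\iota_V$ for $M_\alpha$ induces a map
\[
\Ind_{M_\alpha\bar N_\alpha}^G\ind_{M_\alpha(\O)}^{M_\alpha}V_{\bar N_\alpha(\Fq)}\longrightarrow\I .
\]
Its image $\I_\alpha(V)$ depends only on $V_{\bar N_\alpha(\Fq)}$. We use three known results, valid for every $F$.

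\begin{itemize}
\item[(S1)] \emph{Satake isomorphism} \cite{He1}, \cite[\S2.3]{He2}, \cite{HV}. The map $\iota_V$ is injective, and there is an isomorphism $\H\cong k[X^+]$ for which $\iota_V$ is $k[X^+]$-linear. We identify the two algebras. Then $e^\nu-T_\nu$ is a combination of the $T_{\nu'}$ with $\nu'\prec\nu$ in the dominance order; the coefficients are computed in \cite[\S5.2]{Ol}.
\item[(S2)] \emph{Comparison with parabolic induction} \cite[Theorem 1.2]{HV}. Suppose $\lp\lambda,\check\beta\rp\ne0$ for all $\beta\in\Pi\setminus\{\alpha\}$. Then every element of $\I_\alpha(V)$ is sent into $\iota_V(\X_V)$ by a power of $\prod_{\beta\ne\alpha}e^{\omega_\beta}$.
\item[(S3)] \emph{Change of weight} \cite[\S2]{AHV}. Suppose $\beta\in\Pi$ and $\lp\lambda,\check\beta\rp=0$, and put $V'=L(\lambda+(q-1)\eta_\beta)$. There is a $G$-map $\phi:\X_{V'}\to\X_V$ with $\iota_V\circ\phi=c_\beta\,\iota_{V'}$, where
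\[
c_\beta=e^{2\omega_\beta}-e^{2\omega_\beta-\check\beta}\in k[X^+].
\]
\end{itemize}

\subsection{Distinguished representatives and leading terms}
For $w\in W$ choose a lift $\dot w\in K$, and for $\mu\in X_*$ put $U_\mu=t_\mu U_0t_\mu^{-1}$. Set
\[
\delta_w=\sum_{\alpha\in\Pi,\ w\alpha<0}\omega_\alpha,\qquad \Gamma_w=U\cap\dot w^{-1}I\dot w,\qquad \ell(w,\mu)=\lp2\rho,\mu\rp-\ell(w).
\]
The elements $d$ below are the inverses of the distinguished representatives of \cite[\S2.1]{Ol}.

\begin{lemma}\label{orbits}
The elements $d=\dot wt_\mu$, for $w\in W$ and $\mu\in\delta_w+X^+$, represent $I\backslash G/K$. For such a $d$ we have $U_\mu\subset\Gamma_w$, $IdI=\dot w\Gamma_wt_\mu I$, and
\[
|IdI/I|=|IdK/K|=[\Gamma_w:U_\mu]=q^{\ell(w,\mu)}.
\]
\end{lemma}

\begin{proof}
Put $n(\beta)=0$ for $\beta>0$ and $n(\beta)=1$ for $\beta<0$, so that $I$ meets the root group of $\beta$ in $x_\beta(\varpi^{n(\beta)}\O)$. The $t_\nu$, $\nu\in X_*$, represent $I\backslash G/K$. The roots $\beta$ with $\lp\beta,\nu\rp\ge n(\beta)$ are those that are positive on $\nu+c$, for $c$ a small regular dominant vector. So they form a positive system. This system is $w\Phi^+$ exactly when $\mu=w^{-1}\nu$ lies in $\delta_w+X^+$, which proves the first claim.

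For such $\mu$ we have $\lp\beta,\mu\rp\ge n(w\beta)$ for all $\beta>0$. Hence $U_\mu\subset\Gamma_w$, with index $q^{\ell(w,\mu)}$, and $d^{-1}(I\cap\dot w\bar U\dot w^{-1})d\subset K_1$. The Iwahori factorization now gives the description of $IdI$. Finally, $U_\mu$ is the stabilizer in $\Gamma_w$ of both $t_\mu I$ and $t_\mu K$.
\end{proof}

Let $Y_{w,\mu}$ be the span of the $[\dot w\gamma t_\mu,v]$, for $\gamma\in\Gamma_w$ and $v\in V$. Then $\X_V=\bigoplus Y_{w,\mu}$. As a representation of $\Gamma_w$, acting through $\dot w\Gamma_w\dot w^{-1}$, the space $Y_{w,\mu}$ is induced from the representation $[\dot wt_\mu,V]$ of $U_\mu$. We filter $\X_V$ by the integer $\ell(w,\mu)\ge0$.

\begin{pro}\label{leading}
Let $\nu\in X^+$. Modulo the $Y_{w',\mu'}$ with $\ell(w',\mu')<\ell(w,\mu+\nu)$,
\[
e^\nu[\dot w\gamma t_\mu,v]\equiv\sum_{u\in U_0/U_\nu}[\dot w\gamma t_\mu ut_\nu,\xi_\nu(u^{-1}v)]\in Y_{w,\mu+\nu}.
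\]
Hence $\gr\X_V$ is the direct sum of the $X_*$-graded $\H$-modules $Y_w=\bigoplus_{\mu\in\delta_w+X^+}Y_{w,\mu}$.
\end{pro}

\begin{proof}
Expand $e^\nu$ by (S1). The right side is the contribution to $T_\nu$ of the $I$-orbit $U_0t_\nu K/K$. Let $\Omega$ be any other $I$-orbit in $Kt_\nu K/K$, or an $I$-orbit in $Kt_{\nu'}K/K$ with $\nu'\prec\nu$. By Lemma \ref{orbits}, $|\Omega|<q^{\lp2\rho,\nu\rp}$. The contribution of $\Omega$ is supported on $IdI\cdot\Omega$, where $d=\dot wt_\mu$. This set is $I$-stable and has at most $q^{\ell(w,\mu)}|\Omega|<q^{\ell(w,\mu+\nu)}$ elements, so it meets only orbits of smaller length.
\end{proof}

\begin{rem}\label{invfree}
Each $Y_{w,\mu}$ has one line of $\tilde I$-invariants \cite[\S3.1]{Ol}, and the leading term of $e^\nu$ maps it onto that of $Y_{w,\mu+\nu}$. So $e^\nu$ is injective on $\gr\X_V$, and $\X_V^{\tilde I}$ is free of rank $|W|$ over $\H$ for every $V$.
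\end{rem}

\section{Free universal modules}\label{free}

\subsection{From invariants to cohomology}
For $\alpha\in\Pi$, write $t_\alpha,\xi_\alpha$ for $t_{\omega_\alpha},\xi_{\omega_\alpha}$. Let $r_\alpha:U_0\to U_0\cap M_{\omega_\alpha}\subset U_0$ be the retraction that kills $U_0\cap N_{\omega_\alpha}$. For $u\in U_0$ we have $\xi_\alpha(r_\alpha(u)v)=u\,\xi_\alpha(v)$ and $t_\alpha ut_\alpha^{-1}\equiv r_\alpha(u)$ modulo $K_1$. Therefore
\[
\theta_\alpha c=\xi_\alpha\circ c\circ\operatorname{Ad}(t_\alpha),\qquad \pi_\alpha c=\xi_\alpha\circ c\circ r_\alpha
\]
define endomorphisms of the complex of continuous cochains $C^\bullet(U_0,V)$. The $\theta_\alpha$ commute with each other, the $\pi_\alpha$ are commuting idempotents, and $\pi_\alpha\theta_\alpha=\pi_\alpha$.

\begin{pro}\label{crit}
Suppose that $H^i(U_0,V)$ is finite dimensional for $i\le|\Pi|-2$. Suppose also that, for all $J\subset\Pi$ and $i<|J|$, no nonzero class in $H^i(U_0,V)$ is killed by all the $\pi_\alpha$, $\alpha\in J$. Then $\X_V$ is free over $\H$.
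\end{pro}

\begin{proof}
A homogeneous basis of $\gr\X_V$ lifts to a basis of $\X_V$, so it is enough to show that each $Y_w$ is graded free. The $e^\nu$ with $\nu\in X_0$ are invertible, and the grading is bounded below modulo $X_0$. By the graded Nakayama lemma, it suffices that the Koszul complex of $(e^{\omega_\alpha})_{\alpha\in\Pi}$ on $Y_w$ be exact in nonzero degrees. Its component of degree $\mu$ is the complex
\[
D^{-s}=\bigoplus_{S\subset J,\ |S|=s}Y_{w,\,\mu-\sum_{\alpha\in S}\omega_\alpha},\qquad J=\{\alpha\in\Pi:\lp\alpha,\mu-\delta_w\rp\ge1\},
\]
of finite dimensional representations of the pro-$p$ group $\Gamma_w$. If $n$ is the lowest degree with $H^n(D)\ne0$, then the hypercohomology $\mathbb H^n(\Gamma_w,D)=H^n(D)^{\Gamma_w}$ is nonzero. So we must show that $\mathbb H^n(\Gamma_w,D)=0$ for $n<0$.

Let $\mathrm{pr}_\mu:Y_{w,\mu}\to V$ be the coefficient at $\dot wt_\mu$. By Shapiro's lemma, $c\mapsto\mathrm{pr}_\mu\circ c\circ\operatorname{Ad}(t_\mu)$ identifies $H^i(\Gamma_w,Y_{w,\mu})$ with $H^i(U_0,V)$. Proposition \ref{leading} gives $\mathrm{pr}_{\mu+\omega_\alpha}\circ e^{\omega_\alpha}=\xi_\alpha\circ\mathrm{pr}_\mu$, so $e^{\omega_\alpha}$ corresponds to $\theta_\alpha$. We obtain a spectral sequence
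\[
E_2^{-s,i}=H_s\big((\theta_\alpha)_{\alpha\in J};H^i(U_0,V)\big)\Longrightarrow\mathbb H^{i-s}(\Gamma_w,D),
\]
where $H_s$ denotes Koszul homology.

Let $i<s\le|J|$. Since $\pi_\alpha\theta_\alpha=\pi_\alpha$, the $\theta_\alpha$, $\alpha\in J$, have no common kernel on $H^i(U_0,V)$. For $s=|J|$ this says that $E_2^{-s,i}=0$. For $s<|J|$ we have $i\le|\Pi|-2$, and commuting operators without common kernel on a finite dimensional space have an exact Koszul complex. So $E_2^{-s,i}=0$ whenever $i<s$.
\end{proof}

\subsection{Unramified fields}
We use Kostant's theorem in characteristic $p$ \cite{PT,UGA}: if $\mu$ is dominant and $\lp\mu+\rho,\check\beta\rp\le p$ for all $\beta\in\Phi^+$, then the weights of $H^i(\u,L(\mu))$ are the $w(\mu+\rho)-\rho$ with $\ell(w)=i$.

\begin{theorem}\label{unram}
If $F$ is unramified and $V$ is small, then $\X_V$ is free over $\H$.
\end{theorem}

\begin{proof}
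Conjugation by $\prod_\alpha t_\alpha^2$ embeds $U_0$ in $K_2$. The congruence filtration of $K_2$ is a $p$-valuation, and it induces on $U_0$ the $p$-valuation
\[
\mathrm v\Big(\prod_\beta x_\beta(a_\beta)\Big)=\min_\beta\big(\operatorname{val}(a_\beta)+2\hgt\beta\big).
\]
The associated graded Lie algebra, modulo the image of the $p$-th power operator, is $\operatorname{Lie}\mathbf U(\Fq)$. Its scalar extension from $\mathbb F_p$ to $k$ is $\mathfrak n=\u^{\oplus f}$, in which $x_\beta(a)$ has class $(\bar a^{p^j}e_\beta)_j$ for $a\in\O^\times$.

Let $\mathrm{Fil}^m$ be the closed span in $\Lambda=k[[U_0]]$ of the products $\prod(u_i-1)$ with $\sum\mathrm v(u_i)\ge m$. By Lazard's theorem (\cite{Laz}; see \cite[\S28]{Sch}), $\gr\Lambda$ is the enveloping algebra of $\mathfrak n$. Filter $V$ by twice the degree. By \eqref{symbol}, $V$ is a filtered $\Lambda$-module, and $\gr V$ is the external tensor product of the $\u$-modules $L(\lambda_j)$.

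An $i$-cochain is a continuous linear map $\Lambda^{\hat\otimes i}\to V$. Say that it has order $\le n$ if it sends $\mathrm{Fil}^m$ into $\mathrm{Fil}^{m-n}V$ for all $m$. This filtration of $C^\bullet(U_0,V)$ is exhaustive and vanishes for $n<0$. The associated graded complex is the graded bar complex, which computes
\[
H^\bullet(\mathfrak n,\gr V)=\bigotimes_jH^\bullet(\u,L(\lambda_j)).
\]
In particular every $H^i(U_0,V)$ is finite dimensional.

The idempotents $\pi_\alpha$ preserve the filtration. The weights of $\mathbf T$, acting diagonally on the graded complex, have the form $\sum_j\lambda_j-\gamma$ with $\gamma\in\mathbb N\Pi$. On this complex $\pi_\alpha$ is the projection onto the weights for which $\alpha$ does not occur in $\gamma$. By Kostant's theorem, a weight of $H^i(\mathfrak n,\gr V)$ has
\[
\gamma=\sum_j\big(\lambda_j+\rho-w_j(\lambda_j+\rho)\big),\qquad\sum_j\ell(w_j)=i,
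\]
so at most $i$ simple roots occur in $\gamma$.

Now let $i<|J|$. The image of $\prod_{\alpha\in J}(1-\pi_\alpha)$ is a filtered direct summand of $C^\bullet(U_0,V)$ whose graded complex has no $H^i$. Hence this summand has no $H^i$. A class killed by all $\pi_\alpha$, $\alpha\in J$, comes from the summand, so it is zero. Proposition \ref{crit} applies.
\end{proof}

\subsection{The group $\GL_3$}

\begin{pro}\label{gl3}
Let $\mathbf G=\GL_3$ and let $F$ be arbitrary. If $V$ is small and axial, then $\X_V$ is free over $\H$.
\end{pro}

\begin{proof}
Write $\Pi=\{\alpha,\beta\}$, $a_j=\lp\lambda_j,\check\alpha\rp$ and $b_j=\lp\lambda_j,\check\beta\rp$. Thus $a_jb_j=0$ and $a_j+b_j\le p-2$. The idempotents act as the identity on the line $H^0(U_0,V)$. By Proposition \ref{crit}, it remains to exclude a nonzero $c\in H^1(U_0,V)$ with $\pi_\alpha c=\pi_\beta c=0$.

Let $0\to V\to E\to k\to0$ be the extension of $U_0$-modules defined by such a $c$. Put $V_\alpha=\xi_\beta(V)=\bigotimes_j(\mathrm{Sym}^{a_j})^{(j)}$, and let $\mathfrak j_\alpha\subset k[x_\alpha(\O)]$ be its annihilator. Define $V_\beta$ and $\mathfrak j_\beta$ likewise. Since $\pi_\beta c=0$, the map $\xi_\beta$ extends to an $x_\alpha(\O)$-map $E\to V_\alpha$. So the form $v\mapsto v(1)$ on $V$ has an extension $l\in E^*$ with $l\,\mathfrak j_\alpha=0$. It also has an extension killed by $\mathfrak j_\beta$. The two differ by an invariant form, so $l\,\mathfrak j_\beta=0$ too. As $c\ne0$, we have $E^{U_0}=V^{U_0}$, and $l$ does not vanish on this line. Hence $l$ generates the right $k[U_0]$-module $E^*$.

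Filter $E^*$ by powers of the augmentation ideal. For $a\in\O$, the elements $x_\alpha(a)-1$, $x_\beta(a)-1$ and $x_{\alpha+\beta}(a)-1$ induce operators $X(a)$, $Y(a)$, $Z(a)$ on $\gr E^*$, of degrees $1,1,2$. They are additive in $a$, so they extend linearly to $R=(\O/p)\otimes_{\mathbb F_p}k$. We have $[X(a),Y(b)]=\pm Z(ab)$, and all other brackets vanish. The ring $R$ is a product of $f$ rings $R_j=k\epsilon_j\oplus\varpi R_j$, where the Teichm\"uller lift of $a\in\Fq$ is $[a]=\sum_ja^{p^j}\epsilon_j$.

The element $-\sum_{a\in\Fq^\times}a^{-p^j}(x_\alpha([a])-1)$ induces $X_j=X(\epsilon_j)$, and it acts on $V_\alpha$ as $e_\alpha^{[j]}$. Its $(a_j+1)$-th power thus lies in $\mathfrak j_\alpha$, as does $x_\alpha(\varpi\O)-1$. Arguing in the same way for $\beta$, we find that the generator $l$ of $\gr E^*$ is killed by
\[
X(\varpi R),\quad Y(\varpi R),\quad X_j^{a_j+1},\quad Y(\epsilon_j)^{b_j+1}.
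\]

Fix $j$, and suppose for instance that $b_j=0$. Then $Y(R_j)$ and $X(\varpi R_j)$ kill $l$, hence so does $Z(\varpi R_j)$. The module generated by $l$ under the operators attached to $R_j$ is therefore spanned by the $l\,X_j^sZ(\epsilon_j)^t$. Apply $Y(\epsilon_j)^t$ to $l\,X_j^{a_j+1}=0$. Since $a_j+1<p$, this gives $l\,X_j^sZ(\epsilon_j)^t=0$ for $s+t=a_j+1$. So the module has dimension at most $\binom{a_j+2}2=\dim L(\lambda_j)$. Operators attached to different $j$ commute, whence $\dim E\le\prod_j\dim L(\lambda_j)=\dim V$. This is absurd.
\end{proof}

\section{An obstruction to flatness}\label{obstr}

\subsection{Functions along panels}
A \emph{panel} is a coset $M_\alpha(\O)\kappa$, with $\alpha\in\Pi$ and $\kappa\in K$. Let $\tilde V$ be the space of functions in $\Sigma$ that agree on each panel with some element of $V$, which may depend on the panel. It is $K$-stable and contains $V$.

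\begin{lemma}\label{socle}
The $K$-socle of $\tilde V$ is $V$.
\end{lemma}

\begin{proof}
Let $V'=L(\lambda')$ be a weight in $\tilde V$. By Frobenius reciprocity, $\Hom_K(V',\Sigma)$ is one dimensional and $\lambda'-\lambda\in(q-1)X^*(\mathbf T)$. The restrictions to $M_\alpha(\O)$ of the functions in $V'$ and in $V$ form the irreducible representations $V'_{\bar N_\alpha(\Fq)}$ and $V_{\bar N_\alpha(\Fq)}$. The first is contained in the second, so $\lp\lambda',\check\alpha\rp=\lp\lambda,\check\alpha\rp$. As this holds for every $\alpha$, we get $V'=V$.
\end{proof}

\begin{pro}\label{hull}
If $\X_V$ is flat over $\H$, then $\tilde V=V$.
\end{pro}

\begin{proof}
Identify $\X_V$ with its image in $\I$. Let $\varphi\in\tilde V\subset\I$, and let $\mathfrak a$ be the ideal of those $h\in\H$ with $h\varphi\in\X_V$.

\begin{fact}
For each $\alpha\in\Pi$, the ideal $\mathfrak a$ contains a power of $h_\alpha=\prod_{\beta\ne\alpha}e^{\omega_\beta}c_\beta$.
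\end{fact}

Grant this. The elements $e^{\omega_\beta}c_\beta$, $\beta\in\Pi$, are pairwise coprime in the factorial ring $\H$. Indeed, no variable $e^{\omega_\gamma}$ divides both monomials of $c_\beta$, and the elements $1-e^{-\check\beta}$ are pairwise coprime in $k[X_*]$ because the simple coroots are linearly independent. So no prime of height one contains all the $h_\alpha$. By prime avoidance, $\mathfrak a$ contains two coprime nonzero elements $h,h'$.

The Koszul complex $0\to\H\to\H^2\to\H$ of $(h,h')$ is exact, and it stays exact after tensoring with the flat module $\X_V$. The relation $h'(h\varphi)=h(h'\varphi)$ in $\X_V$ thus gives $h\varphi\in h\X_V$. Since $\I$ is torsion-free, $\varphi\in\X_V$.

We have shown that $\tilde V\subset\X_V$. The projection of $\X_V$ onto $[1,V]$ is $K$-equivariant, so $V$ is a direct summand of $\tilde V$. Lemma \ref{socle} gives $\tilde V=V$.

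\medskip
\noindent\emph{Proof of the Fact.} For $\kappa\in K$, the function $m\mapsto\varphi(m\kappa)$ on $M_\alpha(\O)$ is the restriction of an element of $V$. It therefore defines $v_\kappa\in V_{\bar N_\alpha(\Fq)}$. We have $v_{mn\kappa}=mv_\kappa$ for $m\in M_\alpha(\O)$ and $n\in\bar N_\alpha(\O)$. So $\kappa\mapsto[1,v_\kappa]$ is an element of the representation defining $\I_\alpha(V)$, and its image is $\varphi$. Hence $\varphi\in\I_\alpha(V)$.

Let $S$ be the set of $\beta\ne\alpha$ with $\lp\lambda,\check\beta\rp=0$, and put $V'=L(\lambda+(q-1)\sum_{\beta\in S}\eta_\beta)$. Then $\I_\alpha(V')=\I_\alpha(V)$. By (S2), a power of $\prod_{\beta\ne\alpha}e^{\omega_\beta}$ sends $\varphi$ into $\iota_{V'}(\X_{V'})$. By (S3), applied once for each $\beta\in S$, the element $\prod_{\beta\in S}c_\beta$ sends this space into $\X_V$.
\end{proof}

\begin{lemma}\label{product}
For each $j$, let $\varphi_j\in\Ind_{\bar{\mathbf B}(\O)}^K\lambda_j$ agree on each panel with an element of $\nabla(\lambda_j)$. Then $\prod_j\varphi_j^{p^j}\in\tilde V$.
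\end{lemma}

\begin{proof}
After a translation, we may consider the panel $M_\alpha(\O)$. The restriction to it of an element of $\nabla(\lambda_j)$ depends only on its components of weights $\lambda_j-n\alpha$, where $0\le n\le\lp\lambda_j,\check\alpha\rp<p$. These weight spaces are lines, obtained from the highest one by applying $e_{-\alpha}^n$, so they lie in $L(\lambda_j)$. Thus $\varphi_j$ agrees on the panel with some $g_j\in L(\lambda_j)$, and $\prod_jg_j^{p^j}\in V$.
\end{proof}

\subsection{Weyl modules}

\begin{pro}\label{weyl}
If $\X_V$ is flat over $\H$, then $\nabla(\lambda_j)$ is irreducible for every $j$.
\end{pro}

\begin{proof}
By Lemma \ref{product}, multiplication of functions gives a $K$-map $\nabla_*\to\tilde V$. It is nonzero on the highest weight line, hence injective by Lemma \ref{wong}. Proposition \ref{hull} gives $\dim\nabla_*\le\dim V$.
\end{proof}

\subsection{Ramified fields}\label{secjets}
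Let $\alpha_1,\dots,\alpha_m$, with $m\ge2$, be a path in the Dynkin diagram. Put $e_s=e_{\alpha_s}$, $\eta=\eta_{\alpha_1}$ and $\eta'=\eta_{\alpha_m}$. For $D\in\operatorname{Dist}(\mathbf U)$ and $g\in\nabla(\mu)$, write $\lp D,g\rp=(Dg)(1)$. These values determine $g$, since $\bar{\mathbf B}\mathbf U$ is dense.

\begin{lemma}\label{plucker}
There are $g_0,\dots,g_m\in\nabla(\eta)$ and $h_0,\dots,h_m\in\nabla(\eta')$, and $X\in\operatorname{Lie}\mathbf U(\mathbb F_p)$, such that
\[
\sum_{i=0}^m(-1)^ig_ih_i=0,\qquad\sum_{i=0}^m(-1)^i\lp X,g_i\rp h_i(1)\ne0.
\]
\end{lemma}

\begin{proof}
For $0\le i\le m$, the element $\eta-\alpha_1-\dots-\alpha_i$ is a weight of $\nabla(\eta)$, by induction on $i$. Choose a nonzero $g_i$ of this weight. For any weight $\eta-\gamma\ne\eta$ of $\nabla(\eta)$, the support of $\gamma$ is connected and contains $\alpha_1$. So among the products of $e_1,\dots,e_i$ in some order, only $e_1e_2\cdots e_i$ can pair nontrivially with $g_i$. These products span the relevant weight space of $\operatorname{Dist}(\mathbf U)$, so we may normalize $\lp e_1\cdots e_i,g_i\rp=1$. In the same way, choose $h_i$ of weight $\eta'-\alpha_{i+1}-\dots-\alpha_m$ with $\lp e_me_{m-1}\cdots e_{i+1},h_i\rp=1$.

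Let $D$ be the product of $e_1,\dots,e_m$ in some order. By the Leibniz rule, $\lp D,g_ih_i\rp=1$ if, in $D$, the letter $e_s$ precedes $e_{s+1}$ for all $s<i$ and follows it for all $s>i$. Otherwise $\lp D,g_ih_i\rp=0$. This condition holds either for no $i$ or for exactly two consecutive values of $i$. The first identity follows.

Take $X=[e_1,[e_2,\dots[e_{m-1},e_m]\dots]]$. The word $e_1\cdots e_m$ occurs in its expansion with coefficient $1$, so $\lp X,g_m\rp=1$. Moreover $h_m(1)=1$, and $h_i(1)=0$ for $i<m$.
\end{proof}

\begin{pro}\label{jets}
If $F$ is ramified and $\X_V$ is flat over $\H$, then $V$ is axial.
\end{pro}

\begin{proof}
Suppose that $V$ is not axial. Then there are an index $j$ and a path as above such that $\lambda_j-\eta-\eta'$ is dominant. Since $F$ is ramified, $\O/\varpi^2\cong\Fq[\varepsilon]$ with $\varepsilon^2=0$. Evaluating $g\in k[\mathbf G]$ on the image of $\kappa\in K$ in $\mathbf G(\Fq[\varepsilon])$ gives an element $g^0(\kappa)+\varepsilon g^1(\kappa)$ of $k[\varepsilon]$. By Lemma \ref{plucker}, we have $\sum(-1)^ig_i^0h_i^0=0$, and we may define
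\begin{equation}\label{psi}
\psi=\sum_i(-1)^ig_i^1h_i^0=-\sum_i(-1)^ig_i^0h_i^1 .
\end{equation}

Let $b$ lie in $\bar{\mathbf B}(\O)$, or in $M_\alpha(\O)$ with $\alpha\ne\alpha_1$. Then $\eta$ is a character of the group in question, and $g_i(b\kappa)=\eta(b)g_i(\kappa)$ in $k[\varepsilon]$. Writing $\eta(b)=\eta(\bar b)(1+\varepsilon s)$, we get
\[
g_i^1(b\kappa)=\eta(\bar b)g_i^1(\kappa)+s\,g_i^0(b\kappa).
\]
The terms in $s$ cancel in the first sum of \eqref{psi}, so
\[
\psi(b\kappa)=\eta(\bar b)\sum_i(-1)^ig_i^1(\kappa)\,h_i^0(b\kappa).
\]
For $b\in\bar{\mathbf B}(\O)$, this shows that $\psi\in\Ind_{\bar{\mathbf B}(\O)}^K(\eta+\eta')$. For $b\in M_\alpha(\O)$ we have $\eta(\bar b)=g_0(\bar b)$, so the formula shows that $\psi$ agrees on $M_\alpha(\O)\kappa$ with an element of $\nabla(\eta+\eta')$. For $\alpha=\alpha_1$ we have $\alpha\ne\alpha_m$, and the second sum of \eqref{psi} leads to the same conclusion.

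Choose $g\in\nabla(\lambda_j-\eta-\eta')$, and $\varphi_i\in\nabla(\lambda_i)$ for $i\ne j$, all with value $1$ at the identity. By Lemma \ref{product},
\[
\varphi=(\psi g)^{p^j}\prod_{i\ne j}\varphi_i^{p^i}\in\tilde V.
\]
We have $\varphi(1)=0$. If $\kappa\in K_1$ lifts $1+\varepsilon X$, then $\psi(\kappa)=\sum(-1)^i\lp X,g_i\rp h_i(1)\ne0$, so $\varphi(\kappa)\ne0$. But the functions in $V$ are constant on $K_1$. Hence $\tilde V\ne V$, contrary to Proposition \ref{hull}.
\end{proof}

\section{The $p$-regular weights}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be $p$-regular and not small. Then some $\lambda_j+\rho$ lies in the interior of a dominant alcove other than the lowest one. Choose a wall of this alcove that separates it from the lowest alcove. This wall does not bound the dominant chamber, so the reflection of $\lambda_j+\rho$ in it is $\mu+\rho$ with $\mu$ dominant and $\mu<\lambda_j$. In this situation $L(\mu)$ is a composition factor of $\nabla(\lambda_j)$ \cite[II.6.24, II.7.18]{Jan}. By Proposition \ref{weyl}, $\X_V$ is not flat.

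So flatness implies smallness over every field. Theorem \ref{unram} completes the proof of i, and Propositions \ref{jets} and \ref{gl3} complete the proof of ii.
\end{proof}

\begin{rem}\label{iwahori}
Suppose that $F$ is ramified and that $\Phi$ has a component of rank at least two. The Steinberg weight $\mathrm{St}$ is not axial, so $\X_{\mathrm{St}}$ is not flat over $\H$. Let $H$ be the endomorphism algebra of $\X=\ind_I^G1$. Since $\X_{\mathrm{St}}$ is a direct summand of $\X$, we have $\X_{\mathrm{St}}=\X\otimes_H\X_{\mathrm{St}}^I$. Moreover $\X_{\mathrm{St}}^I=\X_{\mathrm{St}}^{\tilde I}$ is free over $\H$ by Remark \ref{invfree}. It follows that $\X$ is not flat over $H$.

The preprint \cite{OS} states that $\X$ is flat over $H$ for $\GL_3$ whenever $q=p$. Our result contradicts this for ramified $F$; there is no conflict for $F=\mathbb Q_p$. The next remark checks the first such case without using (S2) or (S3).
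\end{rem}

\begin{rem}
Let $\mathbf G=\GL_3$, $p\ne3$, and let $F$ be ramified. Take for $V$ the adjoint weight $\mathfrak{pgl}_3$, which is $\mathrm{St}$ when $q=2$. Choose a finite extension $E/F$ and a continuous embedding $\tau:F\to E$ that preserves valuations, fixes Teichm\"uller lifts, and satisfies $\delta=\tau(\varpi)-\varpi\ne0$. Let $G$ act on $M_3(E)$ by $Y\mapsto gY\tau(g)^{-1}$. The lattice
\[
\mathcal L=M_3(\O_E)+\O_E\,\delta^{-1}\mathrm{Id}
\]
is $K$-stable, and $\bar{\mathcal L}=\mathcal L\otimes_{\O_E}k$ is an extension of $k$ by $V$.

For $\nu=(1,0,0)$ and $\nu=(1,1,0)$, the operator $\varpi t_\nu^{-1}$ preserves $\mathcal L$. On $\bar{\mathcal L}$ it restricts to $\xi_\nu$ on $V$, and it sends $\delta^{-1}\mathrm{Id}$ to a nonzero diagonal element of $V$. The two classical Hecke operators, multiplied by $\varpi$, therefore act on $\ind_K^G\mathcal L$. They commute, and they reduce to maps $\tilde T_1,\tilde T_2:\ind_K^G\bar{\mathcal L}\to\X_V$ extending the generators $T_1,T_2$ of $\H$.

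For $x=[1,\delta^{-1}\mathrm{Id}]$ we get $T_2(\tilde T_1x)=T_1(\tilde T_2x)$. Suppose that $\tilde T_1x=T_1y$ with $y\in\X_V$. Remark \ref{invfree} and the grading by the valuation of the determinant force $y\in[1,V]$. Comparing coefficients at $t_{(1,0,0)}$ would then put a nonzero diagonal element in $\xi_{(1,0,0)}(V)$, which is impossible. So $(T_1,T_2)$ is not a regular sequence on $\X_V$.
\end{rem}

\begin{thebibliography}{AHV}

\bibitem[AHV]{AHV} N. Abe, F. Herzig, M.-F. Vign\'eras, \emph{Inverse Satake isomorphism and change of weight}, Represent. Theory 26 (2022).

\bibitem[BL]{BL} L. Barthel, R. Livn\'e, \emph{Irreducible modular representations of $\GL_2$ of a local field}, Duke Math. J. 75 (1994).

\bibitem[BO]{BO} J. Bella\"{\i}che, A. Otwinowska, \emph{Platitude du module universel pour $\GL_3$ en caract\'eristique non banale}, Bull. Soc. Math. France 131 (2003).

\bibitem[CP]{CP} V. Chari, A. Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory 5 (2001).

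\bibitem[Das]{Das} A. Das, \emph{On freeness of compactly induced mod-$p$ representations of $\mathrm{SL}_2(F)$}, arXiv:2510.16324.

\bibitem[GK]{GK} E. Gro\ss e-Kl\"onne, \emph{On the universal module of $p$-adic spherical Hecke algebras}, Amer. J. Math. 136 (2014); arXiv:1408.3369.

\bibitem[He1]{He1} F. Herzig, \emph{A Satake isomorphism in characteristic $p$}, Compos. Math. 147 (2011).

\bibitem[He2]{He2} F. Herzig, \emph{The classification of irreducible admissible mod $p$ representations of a $p$-adic $\GL_n$}, Invent. Math. 186 (2011).

\bibitem[HV]{HV} G. Henniart, M.-F. Vign\'eras, \emph{Comparison of compact induction with parabolic induction}, Pacific J. Math. 260 (2012).

\bibitem[Jan]{Jan} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Laz]{Laz} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).

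\bibitem[Ol]{Ol} R. Ollivier, \emph{An inverse Satake isomorphism in characteristic $p$}, Selecta Math. 21 (2015). Section numbers refer to the arXiv version of July 2012.

\bibitem[OS]{OS} R. Ollivier, V. S\'echerre, \emph{Modules universels de $\GL(3)$ sur un corps $p$-adique en caract\'eristique $p$}, arXiv:1105.2957.

\bibitem[PT]{PT} P. Polo, J. Tilouine, \emph{Bernstein--Gelfand--Gelfand complexes and cohomology of nilpotent groups over $\mathbb Z_{(p)}$ for representations with $p$-small weights}, Ast\'erisque 280 (2002).

\bibitem[RS]{RS} M. Ronan, S. Smith, \emph{Sheaves on buildings and modular representations of Chevalley groups}, J. Algebra 96 (1985).

\bibitem[Sch]{Sch} P. Schneider, \emph{$p$-adic Lie groups}, Springer, 2011.

\bibitem[UGA]{UGA} University of Georgia VIGRE Algebra Group, \emph{On Kostant's theorem for Lie algebra cohomology}, Contemp. Math. 478 (2009).

\bibitem[Wo]{Wo} W. J. Wong, \emph{Irreducible modular representations of finite Chevalley groups}, J. Algebra 20 (1972).

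\bibitem[Xu]{Xu} P. Xu, \emph{Freeness of spherical Hecke modules of unramified $U(2,1)$ in characteristic $p$}, arXiv:1605.00262.

\end{thebibliography}
\end{document}
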